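\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\EE}{{\mathcal E}}

\begin{document}

\title[]{Sums of Laplace eigenvalues --- sharpened bounds and cases of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laugesen--Siudeja bound for the sum of the first $n$ Laplace eigenvalues on a linear image of a highly symmetric domain is sharpened, for convex domains, by a quadratic term whose coefficient does not depend on $n$. Unless the domain is a Cartesian product, the arithmetic mean in their bound can be moved a fixed fraction of the way to the geometric mean. All cases of equality are identified. These results hold for Dirichlet eigenvalues. They hold for Neumann eigenvalues too, subject for finitely many $n$ to an additional hypothesis such as mirror symmetry.

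The proof slides the trial functions along the boundary before averaging them over the symmetry group.

The conjectured extension of the bound to general convex domains, in terms of the polar dual, is shown to fail in all sufficiently high dimensions.
\end{abstract}

\maketitle

\section{\bf Introduction}

In this paper we sharpen the upper bound on eigenvalue sums that Laugesen and Siudeja obtained by their Method of Rotations and Tight Frames. We also find its cases of equality among convex domains, and disprove the extension to general convex domains that they conjectured.

Their main theorem \cite[Theorem~3.1]{LSd} concerns a bounded domain $D\subset\Rd$ with irreducible symmetry group. It says that for every invertible linear map $T$,
\begin{equation}\label{LS}
(\lambda_1+\dots+\lambda_n)\big|_{T(D)}\le \frac1d\lVert T^{-1}\rVert_{HS}^2\,(\lambda_1+\dots+\lambda_n)\big|_D ,
\end{equation}
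under Dirichlet or Neumann boundary conditions. They left open the question of when equality holds.

The factor in \eqref{LS} is the arithmetic mean of the squared singular values of $T^{-1}$. By Weyl's law, the ratio of the two sums tends as $n\to\infty$ to the geometric mean $|\det T|^{-2/d}$, and so there may be room for improvement. Yet \eqref{LS} is an equality for the first Dirichlet eigenvalue when a cube is stretched to a rectangular box. We show that among convex domains, Cartesian products are the only obstruction. For every other convex $D$ there is a constant $c>0$ such that
\begin{equation}\label{introeq}
(\lambda_1+\dots+\lambda_n)\big|_{T(D)}\le \Big(\frac{1-c}{d}\lVert T^{-1}\rVert_{HS}^2+c\,|\det T|^{-2/d}\Big)(\lambda_1+\dots+\lambda_n)\big|_D
\end{equation}
for all $n$ and all $T$. On a product we obtain a similar gain, unless $T$ respects the product structure. No smoothness of the boundary is assumed. For Neumann eigenvalues, finitely many values of $n$ require an extra hypothesis, which is satisfied by all the examples named in \cite{LSd}.

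\smallskip
Two mechanisms produce the gain. For a fixed $n$, equality would force the lowest eigenfunctions to solve two different equations, and we deduce from this that $D$ splits. That argument gives no control as $n\to\infty$. For large $n$ we compose the eigenfunctions with an almost volume preserving map that slides along the boundary, and this lowers their energy by an amount proportional to the whole sum.

Inequality \eqref{LS} goes back to P\'olya \cite{P52} for the first Dirichlet eigenvalue in the plane. Also in the plane, Laugesen and Siudeja \cite[Theorem~3.1]{LS2} found the equality cases for the first Dirichlet and first nonzero Neumann eigenvalue. Their method was later carried over to magnetic fields \cite{LLR}, to other operators \cite{Si}, and, by means of nonlinear volume preserving maps, to starlike domains \cite{LSs}. Faifman and Polterovich \cite{FP} recently proved the opposite bound $\lambda_1(T(D))\ge|\det T|^{-2/d}\lambda_1(D)$ for the first Dirichlet eigenvalue of a convex domain with irreducible symmetry group. Ji \cite{Ji} disproved a conjecture of \cite{LS2} on the first Dirichlet eigenvalue of convex plane domains, which is different from the Neumann conjecture treated here. We know of no earlier remainder term for \eqref{LS} that is valid for all $n$, and no earlier description of equality for general $n$ or in higher dimensions.

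\section{\bf Assumptions and notation}

\subsection*{Eigenvalues}
Domains are bounded and open in $\Rd$, with $d\ge2$. The Dirichlet eigenvalues are $0<\lambda_1<\lambda_2\le\cdots$ and the Neumann eigenvalues are $0=\mu_1<\mu_2\le\cdots$.

\subsection*{Geometric quantities}
As in \cite{LSd}, $V$ is the volume, $I$ is the second moment of mass about the centroid, and a dagger denotes the transpose. The symmetry group $\U$ of $D$ consists of the orthogonal matrices that preserve $D$. It is \emph{irreducible} if it preserves no subspace other than $\{0\}$ and $\Rd$, in which case the centroid of $D$ is the origin. To an invertible map $T$ we associate
\[
A=T^{-1}T^{-\dagger},\qquad \bar a=\frac1d\tr A=\frac1d\lVert T^{-1}\rVert_{HS}^2 .
\]

\subsection*{Products}
We call $D$ a \emph{product} if it is the Cartesian product of its projections onto $E$ and $E^\perp$, for some subspace $E\ne\{0\},\Rd$. Let $\nu$ be the outward unit normal of a convex domain $D$. For a symmetric matrix $X$ define
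\[
\delta(X)^2=\frac1{|\partial D|}\int_{\partial D}\big|X\nu-(\nu\cdot X\nu)\nu\big|^2\,dS .
\]
This is a $\U$-invariant seminorm, and we write $\X$ for its null space. By Lemma~\ref{products} below, $X\in\X$ exactly when $D$ is the product of its projections onto the eigenspaces of $X$. For instance,
\[
\delta(A)^2=\frac{\lVert A-\bar a\,\Id\rVert_{HS}^2}{d+2}\quad\text{for the ball},\qquad
\delta(A)^2=\frac1d\sum_{i\ne j}A_{ij}^2\quad\text{for the cube}.
\]

The extra hypothesis for low Neumann eigenvalues is:
\begin{itemize}
\item[(N)] $d\le3$, or $D$ has a hyperplane of symmetry, or $D$ is a polytope, or $D$ is strictly convex.
\end{itemize}

\section{\bf Sharpened upper bounds on eigenvalue sums}

\subsection*{Dirichlet and Neumann boundary conditions}

\begin{theorem}\label{main}
Let $D$ be convex, with irreducible symmetry group. There is a constant $c=c(D)>0$ such that
\[
(\lambda_1+\dots+\lambda_n)\big|_{T(D)}\le\Big(\bar a-c\,\frac{\delta(A)^2}{\bar a}\Big)(\lambda_1+\dots+\lambda_n)\big|_D
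\]
for every $n\ge1$ and every invertible linear map $T$.

The Neumann eigenvalues satisfy this inequality for all $n\ge n_0(D)$, and for all $n$ if \textup{(N)} holds.
\end{theorem}

The exponent $2$ cannot be lowered. Indeed, for the simple eigenvalue $\lambda_1$ the difference between the two sides of \eqref{LS} is a smooth nonnegative function of $A$ that vanishes at the identity.

\begin{corollary}[Arithmetic and geometric means]\label{means}
Let $D$ be convex, with irreducible symmetry group. There is a constant $c>0$ such that \eqref{introeq} holds for all $n$ and $T$ if and only if $D$ is not a product. Under \textup{(N)}, the same is true for Neumann eigenvalues.
\end{corollary}

The corollary applies to the ball and the regular simplex, and so it improves the bounds of \cite{LSd} for all ellipsoids and simplexes other than those two shapes. Weyl's law forces $c\le1$. Thus the gain is the largest possible, apart from the value of the constant.

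\subsection*{Cases of equality}

\begin{theorem}\label{equality}
Let $D$ be convex, with irreducible symmetry group. Let $a_1,\dots,a_k$ be the distinct eigenvalues of $A$, and let $D_1,\dots,D_k$ be the projections of $D$ onto the corresponding eigenspaces. For a multi-index $\mathbf j=(j_1,\dots,j_k)$ put
\[
\Lambda(\mathbf j)=\sum_i\lambda_{j_i}(D_i),\qquad \Lambda_T(\mathbf j)=\sum_ia_i\lambda_{j_i}(D_i).
\]
Equality holds in \eqref{LS} for a given $n\ge1$ if and only if
\begin{enumerate}
\item[(i)] $D=D_1\times\dots\times D_k$, and
\item[(ii)] $\Lambda_T(\mathbf j)\le\Lambda_T(\mathbf j')$ whenever $\Lambda(\mathbf j)\le\lambda_n(D)$ and $\Lambda(\mathbf j')\ge\lambda_{n+1}(D)$.
\end{enumerate}
The same criterion applies to the Neumann eigenvalues, for $n\ge2$, if \textup{(N)} holds or $n\ge n_0(D)$.
\end{theorem}

In particular, if $D$ is not a product then equality holds only for multiples of orthogonal matrices. Given (i), condition (ii) is automatic for the first Dirichlet eigenvalue. It also holds whenever $\max a_i/\min a_i\le\lambda_{n+1}(D)/\lambda_n(D)$.

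\subsubsection*{Example: Convexity is needed}
Let
\[
D=\big\{(x,y)\in\R^3\times\R^3:\ 1<|x|<2,\ \ 1<|y|<2,\ \ 3(x\cdot y)^2<|x|^2|y|^2\big\}.
\]
Its symmetry group is irreducible, because it contains the maps $(Ux,Uy)$ for $U\in O(3)$, as well as $(-x,y)$ and $(y,x)$. Let $f>0$ solve $f''+2f'/r-6f/r^2=-\kappa f$ on $(1,2)$ with $f(1)=f(2)=0$. The function
\[
u=f(|x|)f(|y|)\Big(1-\frac{3(x\cdot y)^2}{|x|^2|y|^2}\Big)
\]
is positive in $D$, vanishes on the boundary, and satisfies $\Delta_xu=\Delta_yu=-\kappa u$. Hence it is the ground state of $-a\Delta_x-b\Delta_y$ for all $a,b>0$, with eigenvalue $(a+b)\kappa$. So equality holds in \eqref{LS} for $n=1$ and $T(x,y)=(x/\sqrt a,y/\sqrt b)$, although (i) fails.

\section{\bf General convex domains, and open problems}

For a convex domain $\Omega$ containing the origin, with polar dual $\Omega^\circ$, put
\[
\mathcal F_n(\Omega)=(\mu_2+\dots+\mu_n)V^{2/d}\Big|_\Omega\ \frac{V^{1+2/d}}{I}\bigg|_{\Omega^\circ}.
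\]
Inequality \eqref{LS} says that the centered ball $B$ maximizes $\mathcal F_n$ among centered ellipsoids. Laugesen and Siudeja \cite[Conjecture~4.1]{LSd} conjectured that it does so among all convex domains. This fails even for centrally symmetric domains, where the choice of origin is not in question.

\begin{theorem}\label{counter}
There is an absolute constant $c>0$ such that every sufficiently high dimension $d$ admits a convex domain $\Omega=-\Omega$ with
\[
\mathcal F_{d+1}(\Omega)\ge(1+c)\,\mathcal F_{d+1}(B).
\]
\end{theorem}

The example resembles an ellipsoid whose boundary carries a fine ripple. The ripple hardly affects the eigenvalues, but it trims the polar dual in its long directions and so makes the dual rounder. The theorem says nothing about low dimensions, and in particular it does not decide the planar conjecture.

Our results fall short in two further respects: the constant in Theorem~\ref{main} is not explicit, and we have not been able to remove hypothesis (N).

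\begin{problem}
Find the best constant in \eqref{introeq} for the ball. Decide whether, on every convex domain with irreducible symmetry group, the gradients of the eigenfunctions for $\mu_2$ span $\Rd$ at some point.
\end{problem}

A positive answer to the second question would make (N) unnecessary, by the proof of Lemma~\ref{rigid}.

\section{\bf Proofs}

Until the last subsection, $D$ is convex with irreducible symmetry group. We write $\lambda_j$ for the eigenvalues under either boundary condition, and assume $n\ge2$ in the Neumann case. The form domain $H$ is $H^1_0(D)$ or $H^1(D)$. For a symmetric matrix $X$ let
\[
q_X(u,w)=\int_DX\nabla u\cdot\nabla w\,dx .
\]
Write $S_n(A)$ for the sum of the first $n$ eigenvalues of $q_A$ in $L^2(D)$. By a change of variable, this is the eigenvalue sum of $T(D)$. Put $S_n=S_n(\Id)$. By scaling we may assume that $A$ is \emph{normalized}, meaning $\bar a=1$. Then $0<A\le d\,\Id$.

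A \emph{bottom space} is the span $W$ of orthonormal eigenfunctions $u_1,\dots,u_n$ of the Laplacian belonging to $\lambda_1,\dots,\lambda_n$. Its energy density is the matrix
\[
M=\sum_{j=1}^n\nabla u_j\,\nabla u_j^\dagger ,
\]
and the Rayleigh--Poincar\'e principle gives $S_n(A)\le\int_D\tr(AM)\,dx$.

We use two standard facts about convex domains. First, a function $u$ in the domain of the Dirichlet or Neumann Laplacian belongs to $H^2$, with
\begin{equation}\label{H2}
\lVert\nabla^2u\rVert_2\le\lVert\Delta u\rVert_2
\end{equation}
(see \cite[Chapter~3]{G}). Second, for either boundary condition and $f\in H$,
\begin{equation}\label{heat}
|e^{t\Delta}f|\le e^{t\Delta_N}|f|,\quad |\nabla e^{t\Delta}f|\le e^{t\Delta_N}|\nabla f|,\quad \lVert e^{t\Delta_N}\rVert_{2\to\infty}\le C(1+t^{-d/4}),
\end{equation}
where $\Delta_N$ is the Neumann Laplacian. The middle estimate is Bochner's: on a smooth convex domain, $|\nabla e^{t\Delta}f|$ is a subsolution of the heat equation with nonpositive normal derivative. It passes to all convex domains by approximation; see \cite{WY} for the Neumann case.

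\subsection*{Averaging and products}
The tight frame identity \cite[Lemma~5.1]{LSd} says that
\begin{equation}\label{frame}
\int_\U U^\dagger AU\,dU=\bar a\,\Id ,
\end{equation}
where $dU$ is Haar probability measure.

\begin{lemma}\label{average}
Fix $n$. Suppose that there are bottom spaces with energy densities $M_1,\dots,M_r$, and linear functionals $\ell_1,\dots,\ell_r$, such that
\[
S_n(A)\le\int_D\tr(AM_i)\,dx-\ell_i(A)^2S_n\qquad\text{and}\qquad\frac1r\sum_i\ell_i(A)^2\ge c\,\delta(A)^2
\]
for all normalized $A$. Then the inequality of Theorem~\ref{main} holds for this $n$ and $c$.
\end{lemma}

\begin{proof}
Replace $A$ by $U^\dagger AU$, which changes neither $S_n(A)$ nor $\delta(A)$. Average over $i$ and $U$, using \eqref{frame}.
\end{proof}

\begin{lemma}\label{products}
A symmetric matrix $X$ lies in $\X$ if and only if $D$ is the product of its projections onto the eigenspaces of $X$. The Laplacian has an orthonormal basis of eigenfunctions that are also eigenfunctions of $q_X$ for every $X\in\X$.
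\end{lemma}

\begin{proof}
Almost every normal of a product lies in one of its factor spaces. Conversely, $\overline D$ is the intersection of its supporting half-spaces at any set of boundary points of full measure. If the normal to such a half-space lies in an eigenspace of $X$, then the half-space contains the product of the projections. This proves the first claim.

The normals span $\Rd$, and so the matrices in $\X$ are simultaneously diagonalizable. A generic one has the joint eigenspaces as its eigenspaces. Thus $D$ splits along the joint eigenspaces, and we may separate variables.
\end{proof}

\subsection*{Common eigenfunctions}
Let $\EE$ be the eigenspace of $\lambda_1$ in the Dirichlet case, and of $\mu_2$ in the Neumann case.

\begin{lemma}\label{rigid}
In the Neumann case assume \textup{(N)}. Let $X$ be symmetric, and suppose there is a linear map $L:\EE\to\EE$ with $q_X(u,w)=\langle Lu,w\rangle$ for all $u\in\EE$ and $w\in H$. Then $X\in\X$.
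\end{lemma}

\begin{proof}
The matrices with this property form a linear space, which contains $\X$ by Lemma~\ref{products}. Let $X$ be such a matrix, not scalar, and let $E$ be the eigenspace of its largest eigenvalue $a$. It suffices to show that $D$ splits along $E\oplus E^\perp$, for either $X$ or $-X$. For then the projection onto $E$ belongs to $\X$, subtracting a multiple of it reduces the number of distinct eigenvalues of $X$, and we can argue by induction.

Write points as $(z,y)\in E\oplus E^\perp$. Let $D_E$ be the projection of $D$ onto $E$. The matrix $P=a\,\Id-X$ vanishes on $E$ and is positive definite on $E^\perp$.

\smallskip
\emph{Dirichlet case.} The argument is a form of the equality case of the Brunn--Minkowski inequality for $\lambda_1$; compare \cite{BL,Co}. The ground state $u>0$ satisfies $-\dv(P\nabla u)=\beta u$ for some number $\beta$, and this equation involves only derivatives in $y$. Hence on every slice $D_z=\{y:(z,y)\in D\}$ with $z\in D_E$, the function $u(z,\cdot)$ is the Dirichlet ground state of $-\dv P\nabla$, with the same eigenvalue $\beta$.

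The heat kernel of this operator on the slice satisfies
\[
p^z_t(y,y)=C_t\,\mathbb P\big\{(z,y+b_s)\in D\text{ for }0\le s\le t\big\},
\]
where $b$ is the corresponding Brownian bridge from $0$ to $0$ in $E^\perp$, and $C_t$ does not depend on $(z,y)$. Since $D$ is convex and $b$ is Gaussian, Pr\'ekopa's theorem shows that this function is log-concave in $(z,y)$, as in \cite{BL}. So is the limit
\[
f(z,y)=\lim_{t\to\infty}e^{\beta t}p^z_t(y,y)=\frac{u(z,y)^2}{\int u(z,y')^2\,dy'} .
\]

Dubuc's theorem \cite{Du} on equality in the Pr\'ekopa--Leindler inequality says that if probability densities satisfy $f_{1/2}\big(\frac{y_0+y_1}2\big)\ge\sqrt{f_0(y_0)f_1(y_1)}$ for all $y_0,y_1$, then $f_1$ is a translate of $f_0$. Thus the functions $f(z,\cdot)$ are translates of each other, and $D_z=K+\xi(z)$ for a fixed bounded convex set $K$. Convexity of $D$ gives
\[
K+\tfrac12\big(\xi(z_0)+\xi(z_1)\big)\subset K+\xi\big(\tfrac12(z_0+z_1)\big),
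\]
and so the bounded function $\xi$ is affine. After translating $K$ we have
\[
u(z,y)=F(z)\,G(y-Qz)
\]
with $Q:E\to E^\perp$ linear. Here $F$ and $G$ are smooth and positive on $D_E$ and $K$, and vanish on their boundaries. The equation $\Delta u=-\lambda_1u$ becomes
\[
2\,Q\nabla\log F(z)\cdot\nabla\log G(y')=\lambda_1+\frac{\Delta F}F(z)+\frac{\dv\big((\Id+QQ^\dagger)\nabla G\big)}G(y')
\]
on $D_E\times K$. The right side is a function of $z$ plus a function of $y'$. The left side vanishes when $z$ maximizes $F$, and also when $y'$ maximizes $G$. Therefore both sides vanish identically. The gradients of $F$ span $E$ and those of $G$ span $E^\perp$, because neither function is constant in any direction. Hence $Q=0$ and $D=D_E\times K$.

\smallskip
\emph{Neumann case.} Put $\mu=\mu_2$, and define $J:\EE\to\Rd$ by $Ju=\int_D\nabla u\,dx$. This map is injective. That fact is due to Klartag \cite{K} (see also \cite{BK}), and we give a proof valid for nonsmooth $D$. If $Ju=0$, then \eqref{H2} and the Poincar\'e inequality give
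\[
\mu^2\lVert u\rVert_2^2\ge\lVert\nabla^2u\rVert_2^2\ge\mu\lVert\nabla u\rVert_2^2=\mu^2\lVert u\rVert_2^2 ,
\]
so that each $\partial_iu$ lies in $\EE$. Test the equation for $\partial_iu$ against $x_iu$, test the equation for $u$ against $x_i\partial_iu$, and subtract. The result is $\int u\,\partial_i^2u=\int(\partial_iu)^2$. Summing over $i$ gives $-\mu\lVert u\rVert_2^2=\mu\lVert u\rVert_2^2$, and so $u=0$.

The map $J$ commutes with $\U$, and hence is onto by irreducibility. Write $u_v=J^{-1}v$. Taking $w=x_i$ in the hypothesis shows that $JL=\mu XJ$. For $v\in E$ we therefore have $Lu_v=\mu a\,u_v$, and so $q_P(u_v,u_v)=0$. This means that $u_v$ depends only on $z$. It is an analytic function on $D_E$.

Decompose the normal as $\nu=\nu_E+\nu_\perp$. We must show that $\nu_E=0$ almost everywhere on $\Gamma=\{\nu_\perp\ne0\}\subset\partial D$. Points of $\Gamma$ project into the open set $D_E$, and the Neumann condition reads
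\begin{equation}\label{mixed}
\nu_E\cdot\nabla u_v(z)=0\qquad\text{a.e.\ on $\Gamma$, for all $v\in E$.}
\end{equation}
Suppose the linear map $v\mapsto\nabla u_v(z)$ on $E$ is invertible for one $z$. By analyticity it is invertible for almost every $z$. By the coarea formula, the part of $\Gamma$ lying over a null subset of $D_E$ has surface measure zero. Then \eqref{mixed} finishes the proof. We now go through the alternatives in (N).

If $d\le3$, then by replacing $X$ with $-X$ if necessary we may assume $\dim E=1$. Invertibility at some point is then clear.

Suppose $\U$ contains the reflection in $v^\perp$. Then $u_v$ is odd across this hyperplane. By Courant's theorem it has one sign on each side, and so $\nabla u_v(0)\ne0$ by Hopf's lemma. The map $v\mapsto\nabla u_v(0)$ on $\Rd$ is thus nonzero and commutes with $\U$. Hence it is injective, and its restriction to $E$ is invertible.

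If $D$ is a polytope, then a facet with $\nu_\perp\neq0$ projects onto a set with interior in $E$. By \eqref{mixed} and analyticity, $\nu_E\cdot\nabla u_v\equiv0$. Integrating gives $\nu_E\cdot v=0$ for all $v\in E$, so that $\nu_E=0$.

Finally let $D$ be strictly convex, and take $v\in E\setminus\{0\}$. Test the equation for $u_v$ against $g(y)$ and $g(y)u_v$, for arbitrary smooth $g$. We find that on almost every slice $\{z:(z,y)\in D\}$, the function $u_v$ has mean zero and Rayleigh quotient $\mu$. Strict convexity makes these slices shrink to points as $y$ approaches the boundary of its range, which contradicts the Payne--Weinberger bound $\mu\ge\pi^2/\mathrm{diam}^2$ \cite{PW}. So in this case $X$ must have been scalar.
\end{proof}

\subsection*{Proof of Theorem~\ref{main} for fixed $n$}
Let $W$ be a bottom space, and take unit vectors $u\in W$ and $w\in H\cap W^\perp$. Complete $u$ to an orthonormal basis of $W$, and then replace it by $u\cos\tau+w\sin\tau$. For normalized $A$ and $|\tau|\le1$ this gives
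\[
S_n(A)\le\int_D\tr(AM)\,dx+2\tau q_A(u,w)+C\tau^2 ,
\]
with $C$ independent of $A$. Enlarge $C$ so that $|q_A(u,w)|\le C$, and choose $\tau=-q_A(u,w)/C$. We obtain the first hypothesis of Lemma~\ref{average}, with $\ell(A)$ a positive multiple of $q_A(u,w)$.

Suppose $X$ is annihilated by all these functionals, for all choices of $W,u,w$. Then on each $W$ there is a map $L:W\to W$ with $q_X(u,w)=\langle Lu,w\rangle$ for all $w\in H$. Inside $D$ we have $Lu=-\dv(X\nabla u)$, and so $L$ commutes with the Laplacian. Every element of $\EE$ lies in some bottom space. Hence the hypothesis of Lemma~\ref{rigid} holds, and $X\in\X$.

Since the space of matrices is finite dimensional, finitely many of the functionals already have their common kernel inside $\X$. The sum of their squares dominates a positive multiple of $\delta^2$. Lemma~\ref{average} now gives the theorem with a constant depending on $n$, assuming (N) in the Neumann case.

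\subsection*{Sliding along the boundary}
We prepare for large $n$ with three lemmas, in which no constant depends on $n$ or on the bottom space.

\begin{lemma}\label{density}
On $D$ we have $\sum_{j\le n}u_j^2\le Cn$ and $\tr M\le CS_n$. For each integrable matrix field $Z$,
\[
\frac1{S_n}\int_D\tr(ZM)\,dx\longrightarrow\frac1{d\,V(D)}\int_D\tr Z\,dx\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
A unit vector $u\in W$ can be written as $e^{t\Delta}f$ with $t=1/\lambda_n$, $f\in W$ and $\lVert f\rVert_2\le e$. By \eqref{heat}, $u^2\le C\lambda_n^{d/2}$ and $|\nabla u|^2\le C\lambda_n^{1+d/2}$. At a given point, the suprema of $u^2$ and $(\partial_iu)^2$ over such $u$ are $\sum_ju_j^2$ and $\sum_j(\partial_iu_j)^2$. Weyl's law gives $\lambda_n^{d/2}\le Cn$ and $n\lambda_n\le CS_n$, and the pointwise bounds follow.

In view of these bounds, it suffices to prove the limit for smooth, symmetric, compactly supported $Z$. For small $\e$ of either sign, the form with variable coefficients $\Id+\e Z$ satisfies $S_n(\Id+\e Z)\le S_n+\e\int\tr(ZM)$. By Weyl's law for this form,
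\[
\lim_{n\to\infty}\frac{S_n(\Id+\e Z)}{S_n}=\Big(\frac1{V}\int_D\det(\Id+\e Z)^{-1/2}\Big)^{-2/d}=1+\frac{\e}{dV}\int_D\tr Z+O(\e^2).
\]
Let $\e\to0$ from both sides.
\end{proof}

Call $Y\in H^1(D;\Rd)$ a \emph{sliding field} if $\dv Y=0$ in $D$ and $Y\cdot\nu=0$ on $\partial D$. A prime will denote the Jacobian matrix. We work with $H^1$ fields because a convex domain with dense corners may have no Lipschitz tangent field that is nonzero on the boundary.

\begin{lemma}\label{fields}
If $X\notin\X$, then $\int_{\partial D}Y\cdot X\nu\,dS\ne0$ for some sliding field $Y$.
\end{lemma}

\begin{proof}
The tangential part $b$ of $X\nu$ is not almost everywhere zero. Choose a vector $v$ and a smooth function $g$ with $\int_{\partial D}g\,v\cdot b\,dS\ne0$, and let $p_t=e^{t\Delta_N}(v\cdot x)$. This function lies in $H^2$ and satisfies the Neumann condition. By \eqref{heat}, $|\nabla p_t|\le|v|$. Hence $p_t\to v\cdot x$ uniformly as $t\to0$, and the tangential gradients converge weak-$*$ in $L^\infty(\partial D)$.

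For small $t$, therefore, the tangent field $Y=g\nabla p_t$ satisfies $\int_{\partial D}Y\cdot X\nu=\int_{\partial D}Y\cdot b\ne0$. Its divergence has mean zero, and so by Bogovski\u\i's theorem \cite[Theorem~III.3.1]{Ga} we may subtract a field in $H^1_0$ with the same divergence.
\end{proof}

\begin{lemma}\label{slide}
For each sliding field $Y$ there is a constant $C=C(D,Y)$ such that
\[
S_n(A)\le\int_D\tr(AM)\,dx-2\tau\int_D\tr(Y'AM)\,dx+C\tau^2S_n
\]
for all normalized $A$ and all $|\tau|\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: An almost volume preserving map.} Extend $Y$ to a field in $H^1(\Rd)$, and fix a small $\eta>0$ depending only on $D$. Lipschitz truncation \cite[Section~6.6.3]{EG} provides, for $\tau\ne0$, a field $Y_\tau$ such that $\tau Y_\tau$ has supremum norm and Lipschitz constant at most $\eta$, and $Y_\tau=Y$ outside a set of measure $C\tau^2$. Consequently
\[
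\lVert Y_\tau'\rVert_2\le C,\qquad\lVert Y_\tau-Y\rVert_{W^{1,1}}\le C|\tau|,\qquad\int_{\partial D}|Y_\tau\cdot\nu|\,dS\le C|\tau| ,
\]
the last by the trace inequality. The map $\chi(x)=x+\tau Y_\tau(x)$ is a bi-Lipschitz homeomorphism of $\Rd$. Call its inverse $\psi$. Since $\dv Y=0$ in $D$,
\begin{equation}\label{jac}
\int_D|\det\chi'-1|\,dx\le C\tau^2 .
\end{equation}

\emph{Step 2: The map almost preserves $D$.} Let $\rho$ be the Minkowski functional of $D$, so that $D=\{\rho<1\}$. Take a point $\hat x\in\partial D$ at which $\rho$ is differentiable, and let $x=(1+s)\hat x$ with $s\ge0$. By convexity,
\[
\rho(\chi(x))\ge\nabla\rho(\hat x)\cdot\chi(x)\ge1+\frac s2-C\,|\tau Y_\tau(\hat x)\cdot\nu(\hat x)|
\]
when $\eta$ is small. So $\chi(x)\in D$ implies $s\le C|\tau Y_\tau(\hat x)\cdot\nu(\hat x)|$. Integrating over $\hat x$ gives $|D\setminus\chi(D)|\le C\tau^2$. Then $|\chi(D)\setminus D|\le C\tau^2$ too, by \eqref{jac}.

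\emph{Step 3: Repair at the boundary.} Let $\kappa$, depending only on $D$, be a Lipschitz constant for all the functions $r\mapsto\rho(\psi(r\hat x))$. Put
\[
h(\hat x)=\big(1-\rho(\psi(\hat x))\big)_+ .
\]
The points $r\hat x$ with $1<r<1+h(\hat x)/\kappa$ lie in $\chi(D)\setminus D$, and so $\int_{\partial D}h\,dS\le C\tau^2$. If $r\hat x$ belongs to
\[
\Sigma=\big\{x\in D:\ 1-\rho(\psi(x))>(\kappa+1)(1-\rho(x))\big\},
\]
then $1-r<h(\hat x)$. Hence $|\Sigma|\le C\tau^2$.

Define $\varphi(x)$ for $x\in\overline D$ to be the positive multiple of $\psi(x)$ with
\[
\rho(\varphi(x))=\min\Big\{1,\ \max\big\{\rho(\psi(x)),\ 1-(\kappa+1)(1-\rho(x))\big\}\Big\}.
\]
Then $\varphi=\psi$ on $D_0=(D\cap\chi(D))\setminus\Sigma$. On the rest of $D$ we have $\rho(\psi(x))\ge\frac12$, because $\eta$ is small. Thus $\varphi$ is Lipschitz, uniformly in $\tau$. It maps $\overline D$ into $\overline D$ and $\partial D$ into $\partial D$. Both $D_0$ and $\psi(D_0)$ fill $D$ up to a set of measure $C\tau^2$. Together with \eqref{jac}, this gives
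\begin{equation}\label{push}
\Big|\int_Df\circ\varphi\,dx-\int_Df\,dx\Big|\le C\tau^2\sup|f|\qquad\text{for }f\in C(\overline D).
\end{equation}

\emph{Step 4: Trial functions.} Let $v_j=u_j\circ\varphi\in H$. By Lemma~\ref{density}, $\sum_j|\nabla v_j|^2\le CS_n$, and so the set $D\setminus D_0$ contributes $O(\tau^2S_n)$ to their total energy. On $D_0$ substitute $x=\chi(y)$, and use $\psi'(x)=\Id-\tau Y_\tau'(y)+O(\tau^2|Y_\tau'(y)|^2)$. The estimates of Step 1 and the bound $\tr M\le CS_n$ then give
\begin{equation}\label{energy}
\sum_jq_A(v_j,v_j)=\int_D\tr(AM)\,dy-2\tau\int_D\tr(Y'AM)\,dy+O(\tau^2S_n).
\end{equation}

The $v_j$ need not be orthonormal. An orthogonal change of the basis $u_j$ affects neither \eqref{energy} nor $\sum_j u_j^2$, and it allows us to assume that the $v_j$ are orthogonal. Let $\tilde v_j=v_j/\max\{1,\lVert v_j\rVert_2\}$, and let $\zeta\le d\lambda_n$ be the $n$th eigenvalue of $q_A$. Expanding in eigenfunctions of $q_A$ and using Bessel's inequality, we find
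\[
\sum_j\big(q_A(\tilde v_j,\tilde v_j)-\zeta\lVert\tilde v_j\rVert_2^2\big)\ge S_n(A)-n\zeta .
\]
Therefore
\[
S_n(A)\le\sum_jq_A(v_j,v_j)+\zeta\sum_j\big(1-\lVert v_j\rVert_2^2\big)_+ .
\]
Apply \eqref{push} to the sum of those $u_j^2$ for which $\lVert v_j\rVert_2<1$. By Lemma~\ref{density}, the last term above is at most $C\tau^2n\lambda_n\le C\tau^2S_n$. Now \eqref{energy} proves the lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{main} for large $n$}
Take bottom spaces spanned by the common eigenfunctions of Lemma~\ref{products}. For a sliding field $Y$ define
\[
\ell^Y_n(X)=\frac1{S_n}\int_D\tr(Y'XM)\,dx .
\]
These functionals are bounded uniformly in $n$, by Lemma~\ref{density}. Choosing $\tau=\ell^Y_n(A)/C$ in Lemma~\ref{slide}, with $C$ large, gives
\[
S_n(A)\le\int_D\tr(AM)\,dx-C^{-1}\ell^Y_n(A)^2S_n .
\]

Each $\ell^Y_n$ vanishes on $\X$. To see this, let $X\in\X$ and let $u=u_j$, so that $-\dv(X\nabla u)=\beta u$ for some $\beta$. Then
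\[
\tr(Y'X\nabla u\nabla u^\dagger)=\dv\big((Y\cdot\nabla u)X\nabla u\big)-\tfrac12\,Y\cdot\nabla\big(X\nabla u\cdot\nabla u-\beta u^2\big).
\]
We may integrate by parts, because $u\in H^2$ has bounded gradient. The second term integrates to zero since $Y$ is a sliding field. The first does too, since on the boundary $Y\cdot\nabla u=0$ in the Dirichlet case, while $\nabla u\cdot X\nu=0$ in the Neumann case.

By Lemma~\ref{density} and the divergence theorem,
\[
\ell^Y_n(X)\longrightarrow\ell^Y(X)=\frac1{d\,V(D)}\int_{\partial D}Y\cdot X\nu\,dS .
\]
Lemma~\ref{fields} provides fields $Y_1,\dots,Y_r$ for which the common kernel of the $\ell^{Y_i}$ is exactly $\X$. The quadratic forms $\sum_i(\ell_n^{Y_i})^2$ thus converge to a positive definite form on the quotient by $\X$. For $n\ge n_0$ they dominate a fixed multiple of $\delta^2$. Lemma~\ref{average} gives the theorem for all $n\ge n_0$ with a single constant, and without using (N). The finitely many smaller values of $n$ were treated above.

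\subsection*{Proof of Theorem~\ref{equality}}
For a bottom space $W$ and each $U\in\U$, the trace of $q_A$ on the bottom space $\{u\circ U:u\in W\}$ is at least $S_n(A)$. This trace is continuous in $U$, and its average is $\bar aS_n$ by \eqref{frame}. So equality holds in \eqref{LS} if and only if every bottom space minimizes the trace of $q_A$ among $n$-dimensional subspaces.

Equality implies $\delta(A)=0$ by Theorem~\ref{main}, and this is condition (i) by Lemma~\ref{products}. Assume (i) from now on. The product eigenfunctions have eigenvalues $\Lambda(\mathbf j)$ for the Laplacian and $\Lambda_T(\mathbf j)$ for $q_A$.

If $\mathbf j\ne\mathbf j'$ are as in (ii), then some bottom space spanned by product eigenfunctions includes $\mathbf j$ and omits $\mathbf j'$. If that space is minimizing, then $\Lambda_T(\mathbf j)\le\Lambda_T(\mathbf j')$. Conversely, assume (ii), and take a number $\zeta$ lying between all its left sides and all its right sides. Every bottom space then contains the eigenfunctions of $q_A$ with eigenvalue below $\zeta$, and is orthogonal to those with eigenvalue above $\zeta$. Hence it is minimizing.

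\subsection*{Proof of Corollary~\ref{means}}
If $D$ is not a product, then $\X$ consists of the scalar matrices, and so $\delta(A)\ge c\lVert A-\Id\rVert_{HS}$ for normalized $A$. Also
\[
1-(\det A)^{1/d}\le C\lVert A-\Id\rVert_{HS}^2 ,
\]
by Taylor expansion near the identity and trivially away from it. Since $(\det A)^{1/d}=|\det T|^{-2/d}$, Theorem~\ref{main} yields \eqref{introeq}.

If $D$ is a product, choose $n\ge2$ with $\lambda_n<\lambda_{n+1}$, and take a nonscalar $A\in\X$ close to the identity. Theorem~\ref{equality} gives equality in \eqref{LS}, and so \eqref{introeq} fails for every $c>0$.

\subsection*{Proof of Theorem~\ref{counter}}
In high dimensions, polarity acts on bodies of revolution like the Legendre transform $f^*(s)=\sup_t(st-f(t))$. We take this idea from \cite{AKM}, and use it to reduce the problem to one variable.

For an even function $f$ on an interval, let $Z(f)=\int e^{-f}$, and let $\langle\cdot\rangle_f$ denote the mean with respect to $e^{-f}dt/Z(f)$. Write $g(f)$ for the spectral gap of this measure, $v(f)=\langle t^2\rangle_f$ for its variance, and $h(f)=\log Z(f)+\langle f\rangle_f$ for its entropy. Define
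\[
\Theta(f)=\min\{g(f),2\}-v(f^*)+2h(f)+2h(f^*)-2\log(2\pi e).
\]

\begin{lemma}\label{oned}
There is a smooth even function $f$ on some interval $[-L,L]$ with $f(0)=0$, $f''>0$, $g(f)>1$ and $\Theta(f)>0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be standard Gaussian measure, and put $\ell(w)=\int(t^2-1)w\,d\gamma$. For small bounded even $w$, the function $t^2/2+w$ on $\R$ has
\[
v=1-\ell(w)+O(\lVert w\rVert_\infty^2),\qquad 2h=\log(2\pi e)-\ell(w)+O(\lVert w\rVert_\infty^2),
\]
\[
g=1+\ell(w)+O(\lVert w\rVert_\infty^2),
\]
with absolute implied constants. The first two formulas come from expanding $e^{-w}$. The third is first order perturbation theory for the simple isolated eigenvalue $1$, with eigenfunction $t$. It applies because the forms $\int u'^2e^{-w}d\gamma$ and $\int u^2e^{-w}d\gamma$ on $H^1(\gamma)$ depend analytically on $w\in L^\infty$.

Let $\omega$ be smooth and even, supported in $1<|t|<2$, with $|\omega|\le1$. For small $\e$, the function $f_0=t^2/2+\e\omega$ has $f_0''>0$, and uniformly on $\R$,
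\[
f_0^*(s)=\frac{s^2}2-\e\omega(s)+\frac{\e^2}2\omega'(s)^2+O_\omega(\e^3).
\]
Put $f(t)=f_0(\sqrt{3/2}\,t)$. This dilation multiplies $g(f_0)$ and $v(f_0^*)$ by $3/2$, and leaves $h(f_0)+h(f_0^*)$ unchanged. Hence $1<g(f)<2$ for small $\e$. In $\Theta(f)$ the terms of first order in $\e$ cancel, leaving
\[
\Theta(f)\ge\e^2\Big(\frac14\,\ell(\omega'^2)-C\Big)-O_\omega(\e^3)
\]
with $C$ absolute. Since $t^2-1>0$ on the support of $\omega$, a rapidly oscillating $\omega$ makes the bracket positive. Fix such an $\omega$, and then a small $\e$.

Finally restrict $f$ to $[-L,L]$. The gap does not decrease, as one sees by extending trial functions by constants. The other terms in $\Theta$ converge as $L\to\infty$, by dominated convergence. So any large $L$ will do.
\end{proof}

Fix this $f$, and write $g=g(f)$. Constants may now depend on $f$. For a small $\theta>0$ let $j=\lfloor\theta d\rfloor$ and $m=d-j$. The symbol $o(\theta)$ will mean a quantity that, after division by $\theta$, tends to zero when first $d\to\infty$ and then $\theta\to0$. Define
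\[
\Phi(t)=\sum_{i=1}^jf(t_i),\qquad R(t)=\sqrt m\,e^{-\Phi(t)/m},
\]
\[
\Omega=\big\{(t,y)\in(-L,L)^j\times\R^m:\ |y|<R(t)\big\}.
\]
For small $\theta$ we have $\sum_if'(t_i)^2/f''(t_i)\le m$, which says that $R$ is concave. Thus $\Omega$ is convex, and $\Omega=-\Omega$. Also $|\nabla R|^2\le C\theta$.

Under the uniform probability measure on $\Omega$, the $t_i$ are independent with density $e^{-f}/Z(f)$. The ball of radius $\sqrt m$ in $\R^m$ has volume $(2\pi e)^{m/2}e^{O(\log m)}$, and so
\begin{equation}\label{vol}
\log V(\Omega)^{2/d}=\log(2\pi e)+\theta\big(2\log Z(f)-\log(2\pi e)\big)+o(\theta).
\end{equation}

\emph{The eigenvalues.} Separate variables by spherical harmonics of degree $l$ in $y$. In degree $l$ we obtain the form
\[
\mathbb E\Big[|\nabla u|^2+\frac{l(l+m-2)}{|y|^2}u^2\Big]
\]
on functions $u(t,|y|)$, where $\mathbb E$ is the mean over $\Omega$. Because $|y|^2\le m$, all eigenvalues with $l\ge2$ are at least $2$.

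For $l=0$, let $\bar u(t)$ be the mean of $u$ over the slice at $t$. Differentiating the mean of $u(t,R(t)w)$ over $|w|<1$ shows that $|\nabla\bar u|^2$ is at most $1+|\nabla R|^2$ times the slice mean of $|\nabla u|^2$. The product measure in $t$ has gap $g$. Radial functions on a slice have gap at least $m/4$, because the first positive zero of the Bessel function $J_{m/2}$ exceeds $m/2$. Thus
\[
\Var u\le\Big(\frac{1+C\theta}g+\frac4m\Big)\mathbb E|\nabla u|^2 .
\]
So for large $d$, the nonzero eigenvalues with $l=0$ are at least $g'=g-C\theta$, and $g'>1$ when $\theta$ is small.

The eigenvalues with $l=1$ come with multiplicity $m$. All but the lowest are at least $g'+(m-1)/m>2$. For the lowest, use $m/|y|^2\ge1+2\Phi/m$, where $0\le2\Phi/m\le C\theta$. If $\mathbb Eu^2=1$, then $\mathbb E|u^2-1|\le4\sqrt{\Var u}$. Hence the form is at least
\[
\frac{m-1}m\Big(1+\Var u+\frac{2\,\mathbb E\Phi}m-C\theta\sqrt{\Var u}\Big)\ge1+2\theta\langle f\rangle_f+o(\theta).
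\]
Among the first $d$ nonzero eigenvalues, at most $m$ come from this lowest level, and the others are at least $\min\{g',2\}$. Therefore
\begin{equation}\label{eigs}
\frac{\mu_2+\dots+\mu_{d+1}}d\ge1+\theta\big(2\langle f\rangle_f+\min\{g,2\}-1\big)+o(\theta).
\end{equation}

\emph{The polar dual.} By scale invariance we may work with $K=m\Omega^\circ$. From the definition of the dual, $K=\{(s,\xi):|\xi|<\sqrt m\,e^{-\Psi(s)/m}\}$, where
\[
\Psi(s)=\max_{t\in[-L,L]^j}\Big[-m\log\Big(1-\frac{s\cdot t}m\Big)-\Phi(t)\Big]
\]
if $L\lVert s\rVert_1<m$, and $\Psi=\infty$ otherwise. The function $\Psi$ is convex. With $\Phi^*(s)=\sum_if^*(s_i)$ we have $\Psi\ge\Phi^*\ge0$ everywhere, and
\[
\Psi\le\Phi^*+L^2\lVert s\rVert_1^2/m\qquad\text{when }L\lVert s\rVert_1\le m/2 .
\]
Let $\pi_0$ be the product probability measure proportional to $e^{-\Phi^*}$. By Markov's inequality, $\lVert s\rVert_1\le Cj$ with $\pi_0$-probability at least $\frac12$. Hence for small $\theta$,
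\begin{equation}\label{mass}
\int e^{-\Psi}\,ds\ge\tfrac12e^{-C\theta j}Z(f^*)^j ,
\end{equation}
and so
\begin{equation}\label{dualvol}
\log V(K)^{2/d}\ge\log(2\pi e)+\theta\big(2\log Z(f^*)-\log(2\pi e)\big)+o(\theta).
\end{equation}

Under the uniform measure on $K$, the law $\pi$ of $s$ is proportional to $e^{-\Psi}$. By \eqref{mass}, $d\pi/d\pi_0\le2e^{C\theta j}$. Relative entropy with respect to a product measure is superadditive, and $\pi$ is invariant under permutations. So the law of $s_1$ has relative entropy at most $C\theta+(\log2)/j$ with respect to $e^{-f^*}/Z(f^*)$. By Pinsker's inequality, it converges to that measure in total variation in our double limit. It is log-concave, and so its tails are uniformly exponential. Since $0\le f^*(s)\le L|s|$, the means of $s_1^2$, $f^*(s_1)$ and $f^*(s_1)^2$ converge too.

Now use $|\xi|^2\le me^{-2\Phi^*/m}\le m-2\Phi^*+2(\Phi^*)^2/m$. The centroid of $K$ is the origin, and we obtain
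\begin{equation}\label{dualI}
\frac{I(K)}{d\,V(K)}\le1+\theta\big(v(f^*)-2\langle f^*\rangle_{f^*}-1\big)+o(\theta).
\end{equation}

\emph{Conclusion.} Combining \eqref{vol}, \eqref{eigs}, \eqref{dualvol} and \eqref{dualI} gives
\[
\log\mathcal F_{d+1}(\Omega)\ge2\log(2\pi e)+\theta\,\Theta(f)+o(\theta).
\]
On the unit ball, linear trial functions give $\mu_2+\dots+\mu_{d+1}\le d(d+2)$, while $I(B)=dV(B)/(d+2)$. Hence
\[
\mathcal F_{d+1}(B)\le(d+2)^2V(B)^{4/d}\longrightarrow(2\pi e)^2 .
\]
Since $\Theta(f)>0$, the theorem follows by fixing a sufficiently small $\theta$ and taking $d$ large.

\end{document}
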